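\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\widetilde{\mathcal P}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbf H}
\newcommand{\tc}{\mathbf t}
\newcommand{\bc}{\mathbf b}
\DeclareMathOperator{\Des}{Des}
\newcommand{\drawpath}[5]{%
  \draw (0,0)--(2,0)--(2,1)--(5,1)--(5,4);
  \draw (0,0)--(0,3)--(3,3)--(3,4)--(5,4);
  \draw[ultra thick] (0,0)--(0,#1)--(1,#1)--(1,#2)--(2,#2)--(2,#3)
     --(3,#3)--(3,#4)--(4,#4)--(4,#5)--(5,#5)--(5,4);}

\begin{document}

\title{A short proof of the symmetry of top and bottom contacts
of lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
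\subjclass[2020]{Primary 05A19; Secondary 05A15}
\keywords{lattice path, contact, descent set, inclusion--exclusion,
involution}

\begin{abstract}
Elizalde and Rubey proved that, for lattice paths between two boundaries,
the numbers of east steps on the upper and on the lower boundary have a
symmetric joint distribution. This remains true when south steps occur at
prescribed positions and the heights of the other east steps are fixed. We
give a short proof of their theorem in this generality. A strictly
descending stretch of a path is just a subset of an interval, its contacts
being the endpoints of the interval, and the theorem follows by
inclusion--exclusion. The same observation gives an involution exchanging
the two statistics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The enumeration of lattice paths confined between two given paths goes back
at least to 1965, when Germain Kreweras~\cite{Kreweras} expressed their
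number as a determinant. A natural refinement records how many steps a path
shares with each boundary. For Dyck paths, this amounts to recording the
number of returns and the height of the first peak, and Emeric
Deutsch~\cite{Deutsch} showed that these two statistics have a symmetric
joint distribution.

Sergi Elizalde and Martin Rubey~\cite{ER} discovered that the symmetry holds
for arbitrary boundaries. Their main theorem also allows south steps at
prescribed positions, and it keeps track of the heights of the east steps
that lie on neither boundary. To prove it, they select a contact by matching
parentheses and move it to the opposite boundary by a two-case surgery on
the path. They then verify that the surgery is invertible and respects the
south steps, and iterate. As reported in~\cite{ER}, recursive proofs without
the refinement by heights were found by Guo Niu Han and, for paths without
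south steps, by Carlos Nicol\'as~\cite{Nicolas}.

The case without south steps is also known in another language. Writing $1$
in the cells above the path and $2$ in those below it gives a reverse plane
partition of skew shape, and the theorem becomes the symmetry of a dual
stable Grothendieck polynomial in two variables. Thomas Lam and Pavlo
Pylyavskyy~\cite[Theorem~9.1]{LP} proved the symmetry of these polynomials
using generalized plactic algebras. Pavel Galashin, Darij Grinberg and Gaku
Liu~\cite{GGL} proved it with the refinement by heights. Their involution
moves every contact to the opposite boundary, and then removes the resulting
south steps by local moves, whose order is shown not to matter. The symmetry
also follows from a Jacobi--Trudi formula of Jang Soo Kim~\cite{Kim} and of
Alimzhan Amanov and Damir Yeliussizov~\cite{AY}. For the full statement,
with both south steps and heights, the only earlier proof we know is the one
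in~\cite{ER}.

Our contribution is the observation that the symmetry becomes evident if
south steps are required at certain positions, but not forbidden at the
others. The path then falls apart into independent subsets of intervals, and
it suffices to exchange the two endpoints of each interval. The remaining
ingredients are classical: the sieve on descent sets
(see~\cite[Section~2.2]{EC1}) and, to obtain a bijection, the involution
principle of Adriano Garsia and Stephen Milne~\cite{GM}.

We state the results in Section~\ref{sec:statement} and prove them, from
first principles, in Section~\ref{sec:proof}. In Section~\ref{sec:cor} we
deduce the extension to tuples of paths, as well as the existence of the
surgery used in~\cite{ER}. The results of~\cite{ER} on left and right
contacts and on flagged tableaux are independent of the theorem considered
here, and we do not discuss them.

\section{Statement of results}\label{sec:statement}

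We write $[i,j]$ for the set of integers $c$ with $i\le c\le j$, and
$[n]=[1,n]$. Fix two paths $T$ and $B$ with unit north and east steps, from
the origin to a common endpoint with abscissa $n\ge1$, such that $T$ never
goes below $B$. Let $\tau_c$ and $\beta_c$ be the heights of their $c$-th
east steps, so that
\[
 \tau_1\le\dots\le\tau_n,\qquad \beta_1\le\dots\le\beta_n,\qquad
 \beta_c\le\tau_c\quad\text{for all } c\in[n].
\]
Let $\PP$ be the set of self-avoiding paths with unit north, east and south
steps that join the same two points and stay weakly between $T$ and $B$.
Listing the heights of the east steps identifies $\PP$ with the set of all
integer sequences
\[
 P=p_1p_2\dots p_n\quad\text{with}\quad \beta_c\le p_c\le\tau_c
 \quad\text{for all } c\in[n].
\]

The path $P$ has a \emph{top contact} in column $c$ if $p_c=\tau_c$, and a
\emph{bottom contact} if $p_c=\beta_c$; a step may be both. Let $t(P)$ and
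$b(P)$ be the numbers of top and bottom contacts, and let $\HH(P)$ be the
sequence obtained from $P$ by deleting all contacts. The \emph{descent set}
\[
 \Des(P)=\{c\in[n-1]: p_c>p_{c+1}\}
\]
consists of the abscissas of the south steps. For $D\subseteq[n-1]$ and an
integer sequence $\HH$, let
\[
 \PP(D,\HH)=\{P\in\PP:\Des(P)=D,\ \HH(P)=\HH\}.
\]

We prove the theorem of Elizalde and Rubey in both its enumerative and its
bijective form.

\begin{theorem}[{\cite[Theorem~3.1]{ER}}]\label{thm:main}
For every $D$ and $\HH$, the polynomial
$\sum_{P\in\PP(D,\HH)}x^{t(P)}y^{b(P)}$ is symmetric in $x$ and $y$.
\end{theorem}

\begin{theorem}[{\cite[Lemma~3.14]{ER}}]\label{thm:inv}
There is an explicit involution on $\PP$ that preserves $\Des$ and $\HH$ and
exchanges $t$ and $b$.
\end{theorem}

Taking $D=\emptyset$ and summing over $\HH$ gives the symmetry of $(t,b)$ on
paths with north and east steps only, which is~\cite[Theorem~2.1]{ER}.

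\section{The symmetry of $(t,b)$ for one path}\label{sec:proof}

\subsection{A transformation on blocks}

We begin by describing the strictly descending stretches of a path.

\begin{lemma}\label{lem:block}
Let $1\le i\le j\le n$, and let $p_i>p_{i+1}>\dots>p_j$ be integers. Then
$\beta_c\le p_c\le\tau_c$ for all $c\in[i,j]$ if and only if
$\{p_i,\dots,p_j\}\subseteq[\beta_j,\tau_i]$. In this case, $p_c$ is a top
contact if and only if $p_c=\tau_i$, and a bottom contact if and only if
$p_c=\beta_j$.
\end{lemma}

\begin{proof}
Either condition implies $\beta_j\le p_j$ and $p_i\le\tau_i$. These two
inequalities give
\[
 \beta_c\le\beta_j\le p_j\le p_c\le p_i\le\tau_i\le\tau_c
 \qquad\text{for all } c\in[i,j],
\]
and hence both conditions. The equalities $p_c=\tau_c$ and $p_c=\tau_i$
coincide for $c=i$, and both fail for $c>i$, since then $p_c<p_i$. Likewise,
$p_c=\beta_c$ and $p_c=\beta_j$ coincide for $c=j$, and both fail for $c<j$.
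\end{proof}

For $J\subseteq[n-1]$, let
\[
 \A_J=\{P\in\PP:\Des(P)\supseteq J\}.
\]
Cut $[n]$ between $c$ and $c+1$ for every $c\in[n-1]\setminus J$, and call
the resulting intervals the \emph{blocks} of $J$. A path belongs to $\A_J$
precisely when it decreases strictly on each block; there is no condition
relating different blocks. By Lemma~\ref{lem:block}, an element of $\A_J$ is
therefore an independent choice, for each block $[i,j]$, of a
$(j-i+1)$-element subset of $[\beta_j,\tau_i]$, listed in decreasing order.

\begin{definition}\label{def:sigma}
For $P\in\A_J$, let $\sigma_J(P)\in\A_J$ be obtained by applying to the
subset chosen for each block $[i,j]$ the transposition of $\beta_j$ and
$\tau_i$ (the identity if $\beta_j=\tau_i$).
\end{definition}

\begin{lemma}\label{lem:sigma}
The map $\sigma_J$ is an involution on $\A_J$ that preserves $\HH$ and
exchanges $t$ and $b$.
\end{lemma}

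\begin{proof}
It is an involution because transpositions are. By Lemma~\ref{lem:block},
the block $[i,j]$ has one top contact if its subset contains $\tau_i$, and
none otherwise; the same holds for bottom contacts and $\beta_j$. Its
contribution to $\HH$ is the decreasing list of the other elements of the
subset, and the transposition fixes these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any path $P$, the sum of $(-1)^{|J\setminus D|}$ over all $J$ with
$D\subseteq J\subseteq\Des(P)$ equals $1$ if $\Des(P)=D$, and $0$ otherwise.
Hence
\begin{equation}\label{eq:sieve}
 \sum_{P\in\PP(D,\HH)}x^{t(P)}y^{b(P)}
 =\sum_{D\subseteq J\subseteq[n-1]}(-1)^{|J\setminus D|}
  \sum_{\substack{P\in\A_J\\ \HH(P)=\HH}}x^{t(P)}y^{b(P)}.
\end{equation}
By Lemma~\ref{lem:sigma}, each inner sum is symmetric in $x$ and $y$.
\end{proof}

\begin{remark}
For $D=\emptyset$ and $x=y=1$, summing the right-hand side
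of~\eqref{eq:sieve} over $\HH$ gives the expansion of Kreweras's determinant
$\det\bigl(\binom{\tau_i-\beta_j+1}{j-i+1}\bigr)_{i,j=1}^n$, where a
binomial coefficient with a negative argument is $0$. The map
$\sigma_\emptyset$, whose blocks are single columns, is the map called
`flip' in~\cite{GGL}.
\end{remark}

\subsection{The involution $\Theta$}

To make the proof bijective, we alternate the maps $\sigma_J$ with the
cancellation behind~\eqref{eq:sieve}. This use of the involution
principle~\cite{GM} in a sieve goes back to Jeffrey Remmel~\cite{Remmel}; it
is applied to descent sets of fillings in~\cite[Section~6.2]{Mac}.

Fix $D\subseteq[n-1]$, and let
\[
 X=\{(P,J): P\in\PP,\ D\subseteq J\subseteq\Des(P)\},\qquad
 F=\{(P,D): P\in\PP,\ \Des(P)=D\}.
\]
We use two involutions on $X$. The first is
$\sigma(P,J)=(\sigma_J(P),J)$. The second, $\iota$, fixes each element of
$F$, and sends any other pair $(P,J)$ to $(P,J')$, where $J'$ is obtained
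from $J$ by adding or removing the smallest element of $\Des(P)\setminus D$.

\begin{definition}
For a path $P$ with $\Des(P)=D$, let $z_s=(\iota\sigma)^s(P,D)$, and let
$m\ge1$ be minimal such that $z_m\in F$. Define $\Theta(P)$ by
$z_m=(\Theta(P),D)$.
\end{definition}

Such an $m$ exists because $\iota\sigma$ is a permutation of the finite set
$X$ and $z_0\in F$. Figure~\ref{fig:theta} shows an example with $m=3$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The map $\Theta$ preserves $\Des$ by definition, and $\HH$ by
Lemma~\ref{lem:sigma}. In passing from $z_{s-1}$ to $z_s$, the size of $J$
changes by $\pm1$ if $s<m$, and it does not change if $s=m$. Since $J=D$ in
both $z_0$ and $z_m$, it follows that $m$ is odd. Each of the $m$ steps
exchanges $t$ and $b$, and thus so does $\Theta$.

Finally, $\iota\sigma(\iota z_s)=\iota z_{s-1}$ for $s\ge1$. Starting from
$z_m=\iota z_m$, the iterates of $\iota\sigma$ are therefore
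$\iota z_{m-1},\dots,\iota z_1,\iota z_0$, and only the last of these,
$\iota z_0=z_0$, lies in $F$. Hence $\Theta(\Theta(P))=P$.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.5]
 \begin{scope}
  \drawpath{2}{3}{2}{3}{4}
  \node at (2.5,-0.8) {$2\,\underline3\,2\,3\,\underline4$};
  \node at (6.5,2) {$\xrightarrow{\sigma_{\{2\}}}$};
 \end{scope}
 \begin{scope}[xshift=8cm]
  \drawpath{2}{2}{1}{3}{1}
  \node at (2.5,-0.8) {$2\,2\,\underline1\,3\,\underline1$};
  \node at (6.5,2) {$\xrightarrow{\sigma_{\{2,4\}}}$};
 \end{scope}
 \begin{scope}[xshift=16cm]
  \drawpath{2}{3}{2}{4}{3}
  \node at (2.5,-0.8) {$2\,\underline3\,2\,\underline4\,3$};
  \node at (6.5,2) {$\xrightarrow{\sigma_{\{2\}}}$};
 \end{scope}
 \begin{scope}[xshift=24cm]
  \drawpath{2}{2}{1}{1}{3}
  \node at (2.5,-0.8) {$2\,2\,\underline1\,\underline1\,3$};
 \end{scope}
\end{tikzpicture}
\end{center}
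\caption{The computation of $\Theta(23234)=22113$, where $D=\{2\}$ and
$\HH=223$. Contacts are underlined. The region and the first path are taken
from an example in~\cite{ER}.}\label{fig:theta}
\end{figure}

\section{Corollaries}\label{sec:cor}

\subsection{Tuples of paths}

For completeness, we recall how the result for tuples is deduced
in~\cite{ER}. Consider $k$-tuples $(P_1,\dots,P_k)$ of paths in $\PP$
without south steps, each weakly above the next, and put $P_0=T$ and
$P_{k+1}=B$. Let $h_i$ count the east steps common to $P_i$ and $P_{i+1}$.
Let $u_s$ count the horizontal unit edges at height $s$ that lie strictly
between $T$ and $B$ and belong to none of the paths.

\begin{cor}[{\cite[Theorem~5.1]{ER}}]
On the $k$-tuples with prescribed values of all the $u_s$, the joint
distribution of $h_0,\dots,h_k$ is invariant under all permutations of these
statistics.
\end{cor}

\begin{proof}
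For $i\in[k]$, apply $\Theta$ to $P_i$, with $P_{i-1}$ and $P_{i+1}$ as
boundaries. This involution creates no south steps, exchanges $h_{i-1}$ and
$h_i$, and preserves the other $h_j$. It also preserves $u_s$, because the
number of edges at height $s$ that belong to $P_i$ and to no other path
among $P_0,\dots,P_{k+1}$ is the multiplicity of $s$ in $\HH(P_i)$, computed
for these boundaries. Adjacent transpositions generate the symmetric group,
so the result follows.
\end{proof}

\subsection{Moving one contact at a time}

We have not bounded the number of steps needed to compute $\Theta$, whereas
the involution in~\cite{ER} consists of at most $n$ local moves. We now show
that the existence of these moves is itself a consequence of
Theorem~\ref{thm:main}.

Call a contact \emph{proper} if it lies on only one boundary. Record the
proper contacts of $P$ from left to right in a word $w(P)$, writing $\tc$
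for top and $\bc$ for bottom. A proper contact is \emph{free} if its letter
is neither immediately preceded by $\tc$ nor immediately followed by $\bc$.
Its \emph{window} is the largest interval of columns that contains it and no
other contact. The uniqueness in the next lemma corresponds
to~\cite[Proposition~3.9]{ER}.

\begin{lemma}\label{lem:move}
Let $W$ be the window of a free contact of $P\in\PP(D,\HH)$. Exactly one
path $P'\in\PP(D,\HH)$ agrees with $P$ outside $W$ and has, as its only
contact in $W$, a proper contact of the opposite type.
\end{lemma}

\begin{proof}
The column just before $W$, if any, has a bottom contact, and the column
just after $W$, if any, has a top contact. Since the boundaries are weakly
increasing, no descent can follow a bottom contact or precede a top contact.
Thus there is no descent at either end of $W$, however the heights in $W$
are chosen, and we may assume that $W=[n]$.

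By Theorem~\ref{thm:main}, the set $\PP(D,\HH)$ has as many paths with
$(t,b)=(1,0)$ as with $(t,b)=(0,1)$. It remains to show that it cannot have
two of the first kind. Two such paths would have their contacts in different
columns $i<j$, and on $[i,j]$ they would read $\tau_iV$ and $V\tau_j$ for
the same nonempty sequence $V$. The first entry of $V$ is less than
$\tau_i$, as it is not a contact of the second path. Hence $\tau_iV$ has one
more descent than $V$, while $V\tau_j$ has as many descents as $V$. This is
a contradiction.
\end{proof}

The path $P'$ is found by trying the $|W|$ positions for the new contact.
This contact is again free and has window $W$, so moving it gives back $P$.

\begin{cor}
There is an involution as in Theorem~\ref{thm:inv} that uses at most $n$ of
the moves $P\mapsto P'$.
\end{cor}

\begin{proof}
The occurrences of the factor $\tc\bc$ in $w(P)$ are disjoint, and they cut
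the rest of the word into segments of the form $\bc^e\tc^f$. The last $\bc$
and the first $\tc$ of a segment are free, and changing a free letter
neither creates nor destroys a factor $\tc\bc$. Turn each segment into
$\bc^f\tc^e$ by $|e-f|$ moves, each applied to its first $\tc$ if $e<f$, and
to its last $\bc$ if $e>f$. This exchanges $t$ and $b$. The contacts in the
factors $\tc\bc$ stay in place, so moves in different segments affect
disjoint sets of columns and commute. A second application of the map undoes
the moves of each segment in reverse order.
\end{proof}

\begin{remark}
By uniqueness, the map $\phi$ of~\cite[Definition~3.7]{ER} is the move of
Lemma~\ref{lem:move}, applied to the free contact that Elizalde and Rubey
select by matching parentheses.
\end{remark}

\end{document}
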